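\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cd}{\ensuremath{\{\mbox{claw},\mbox{diamond}\}}}
\newcommand{\prob}{\textsc{\{claw,diamond\}-free Edge Deletion}\xspace}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\title{A short proof of polynomial kernelization\\ for removing induced claws and diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \prob problem asks whether all induced claws and diamonds of a graph $G$ can be eliminated at the cost of at most $k$ edge deletions. Cygan, Pilipczuk, Pilipczuk, van Leeuwen, and Wrochna proved that it has a polynomial kernel, and Li, Peng, and Yang reduced the number of vertices to $\Oh(k^3)$.

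We give a short, self-contained proof of the cubic bound. In a yes-instance, all but at most $4k$ vertices have a neighborhood that is a disjoint union of at most two cliques. Starting from the exceptional vertices, we perform two rounds of marking, each time taking up to $k+4$ vertices from the maximal cliques reached. The subgraph induced by the marked vertices is the kernel.
\end{abstract}

\section{Introduction}

In an edge deletion problem we are given a graph and a budget $k$, and we wish to reach a prescribed graph class by removing at most $k$ edges. When the class is defined by finitely many forbidden induced subgraphs, the problem is fixed-parameter tractable by the branching argument of Cai~\cite{Cai96}. Kernelization is more delicate, because a deletion that destroys one obstacle may expose another, and such effects can travel far through the graph. Kratsch and Wahlstr\"om~\cite{KW} showed that a single forbidden subgraph can already rule out a polynomial kernel, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, and Cai and Cai~\cite{CaiCai} found that this happens for large families of subgraphs.

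The case of the claw has resisted all attempts so far, to our knowledge. As a step towards it, Cygan et al.~\cite{CPPLW} considered \prob, in which diamonds are forbidden too, and proved that this problem has a polynomial kernel. Their proof packs edge-disjoint obstacles to obtain a modulator $X$, decomposes $G-X$ into cliques, and analyzes how $X$ is attached to these cliques and where a minimal solution can lie. The outcome is an instance of an annotated problem, of size $\Oh(k^{24})$, which is turned into a kernel by means of an NP-hardness reduction. Li, Peng, and Yang~\cite{LPY} later obtained a direct kernel with $\Oh(k^3)$ vertices and $\Oh(k^4)$ edges. They keep the modulator and the structural lemmas of~\cite{CPPLW}, and add five reduction rules on top of them. Polynomial kernels are also known for the related problems of deleting edges to a diamond-free graph~\cite{SS,CRSY} and to a line graph~\cite{EL}.

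\medskip
\noindent\textbf{Our results.} We give a much shorter proof of the theorem of Cygan et al., in the following form.

\begin{theorem}\label{thm:main}
\prob has a polynomial kernel. More precisely, given an instance $(G,k)$, one can in polynomial time either determine that it is a no-instance, or find a set $U\subseteq V(G)$ of size $\Oh(k^3)$ such that $(G[U],k)$ is equivalent to $(G,k)$.
\end{theorem}

The kernel can be written down in $\Oh(k^6)$ bits, so Theorem~\ref{thm:main} also implies the $\Oh(k^{24})$ compression of~\cite{CPPLW}. An optional last step recovers the edge bound of~\cite{LPY} as well.

\begin{corollary}\label{cor:edges}
\prob has a kernel with $\Oh(k^3)$ vertices and $\Oh(k^4)$ edges.
\end{corollary}

The proof looks at neighborhoods instead of obstacles. Call a vertex \emph{good} if its neighborhood is a disjoint union of at most two cliques; the goal is to make every vertex good. We observe that a yes-instance has at most $4k$ vertices that are not good, and we use these in place of a modulator. A packing controls the neighborhood of a vertex only in $G-X$, whereas a good vertex has the right neighborhood in $G$ itself, neighbors in $X$ included. Hence there are no attachments between $X$ and $G-X$ to classify. The first round of marking produces a set $S$, and the second a set $U\supseteq S$. A solution for $G[U]$ makes the vertices of $S$ good in the whole graph, because their unmarked neighbors are twins of marked ones. We then show that a minimal subset of this solution that keeps $S$ good makes \emph{every} vertex good. Neither step needs a case analysis of where a claw or a diamond may sit.

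Several ingredients come from earlier work. The two facts that large cliques are left intact, and that a minimal solution turns certain cliques into a clique plus isolated vertices, are due to Cygan et al.~\cite[Lemmas~3.7 and~3.6 of the arXiv version]{CPPLW}. Our Lemma~\ref{lem:common}\ref{it:clique} and Claim~\ref{cl:restore} are versions of them, and we adapt their terminology of bags. Classifying the maximal cliques of the input graph itself is the approach of Cao et al.~\cite{CRSY} to diamond-free graphs. Shrinking large cliques to $\Oh(k)$ vertices, and keeping only a few layers of cliques around a modulator, appear in~\cite{LPY,EL}. What we add is the choice of $X$ with its linear bound, and the argument through the good vertices of $S$. No result of these papers is used without proof.

\section{Preliminaries}

\paragraph*{Graphs}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$ in the input graph $G$, and $E(W)$ for the set of edges of $G$ with both ends in $W$. For a set of edges $F$, the graph $H-F$ arises from $H$ by removing these edges. The \emph{neighborhood graph} of $v$ in $H$ is the subgraph of $H$ induced by the neighbors of $v$ in $H$. Two vertices are \emph{twins} in a graph if they have the same closed neighborhood in it.

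\paragraph*{Claws and diamonds}
The \emph{claw} is $K_{1,3}$ and the \emph{diamond} is $K_4$ minus an edge. As in~\cite{CPPLW}, a set $F\subseteq E(H)$ is an \emph{HDS} of $H$ if $H-F$ has no induced claw or diamond. A pair $(G,k)$ is a yes-instance of \prob if $G$ has an HDS of size at most $k$.

A vertex is \emph{good in $H$} if its neighborhood graph in $H$ has at most two connected components, each of them a clique. Equivalently, this graph contains neither three independent vertices nor an induced path on three vertices. Adding a universal vertex to these two configurations gives the claw and the diamond, respectively. Thus we have the following well-known description (cf.~\cite{MT}):
\begin{center}
\emph{$F$ is an HDS of $H$ if and only if every vertex is good in $H-F$.}
\end{center}

\paragraph*{Parameterized complexity}
A \emph{polynomial kernel} is a polynomial-time algorithm that replaces an instance $(G,k)$ by an equivalent instance of the same problem, whose size and parameter are bounded by a polynomial in $k$. When our algorithm recognizes a no-instance, it outputs the claw with budget $0$.

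\medskip
We need one property of solutions.

\begin{lemma}\label{lem:common}
Let $F$ be an HDS of a graph $H$ with $|F|\le k$, and let $uv\in F$. Then:
\begin{enumerate}[label=(\alph*),nosep]
\item\label{it:two} $u$ and $v$ have at most two common neighbors in $H-F$;
\item\label{it:clique} no clique of $H$ with at least $k+4$ vertices contains both $u$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ have three common neighbors in $H-F$. If two of them are adjacent in $H-F$, they induce a diamond with $u$ and $v$. Otherwise the three induce a claw with $u$. This proves~\ref{it:two}. A clique as in~\ref{it:clique} would give $k+2$ edge-disjoint paths of length two from $u$ to $v$. The set $F\setminus\{uv\}$ meets at most $k-1$ of them, contradicting~\ref{it:two}.
\end{proof}

\section{Kernel}

Fix an instance $(G,k)$. When no graph is named, \emph{good} means good in $G$. Let $X$ be the set of vertices that are not good. A \emph{bag} is a maximal clique of $G$ that contains a good vertex. A bag is \emph{attached} if it intersects $X$, and \emph{unattached} otherwise.

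If $v$ is good and not isolated, then the bags containing $v$ are exactly the sets $C\cup\{v\}$, where $C$ is a component of $G[N(v)]$. So $X$ and all bags can be computed in polynomial time, and every good vertex lies in at most two bags. Moreover, every edge $uv$ with a good endpoint lies in exactly one bag $K$, and
\begin{equation}\label{eq:bag}
K=N[u]\cap N[v].
\end{equation}

We begin by bounding the part of the graph where the obstacles are.

\begin{lemma}\label{lem:count}
If $(G,k)$ is a yes-instance, then $|X|\le 4k$ and there are at most $9k$ attached bags.
\end{lemma}
\begin{proof}
Let $F$ be an HDS with $|F|\le k$. Each $x\in X$ is good in $G-F$ but not in $G$, so some edge $uv\in F$ has both ends in $N[x]$. Either $x$ is one of the at most $2k$ endpoints of edges of $F$, or $x$ is a common neighbor of $u$ and $v$ in $G-F$. By Lemma~\ref{lem:common}\ref{it:two}, there are at most $2k$ vertices of the latter kind. Hence $|X|\le4k$.

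In every attached bag choose an edge joining a vertex of $X$ to a good vertex. Different bags get different edges, and at most $k$ of the chosen edges are in $F$. If $xv$ and $xv'$ are two chosen edges with $x\in X$, then $v$ and $v'$ are non-adjacent, since otherwise \eqref{eq:bag} would put $xv'$ in the bag of $xv$. As $G-F$ is claw-free, it contains at most two chosen edges at each $x\in X$. So the number of attached bags is at most $k+2|X|\le 9k$.
\end{proof}

We can now describe the whole algorithm. If a bound of Lemma~\ref{lem:count} fails, report a no-instance. Otherwise, call a bag $K$ \emph{big} if it has more than $k+4$ good vertices. Let $R(K)$ consist of any $k+4$ good vertices of $K$ if $K$ is big, and of all good vertices of $K$ if it is not. Put
\[
S=X\cup\bigcup_{K\cap X\ne\emptyset}R(K),
\qquad\qquad
U=X\cup\bigcup_{K\cap S\ne\emptyset}R(K),
\]
where $K$ ranges over bags, and output $(G[U],k)$. Note that $X\subseteq S\subseteq U$.

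The set $S\setminus X$ has at most $9k(k+4)$ vertices. Each of them is good and lies in an attached bag, and hence in at most one unattached bag. Therefore at most $9k+9k(k+4)=9k(k+5)$ bags intersect $S$, and
\[
|U|\le 4k+9k(k+4)(k+5)=\Oh(k^3).
\]
If $F$ is an HDS of $G$, then $F\cap E(U)$ is an HDS of $G[U]$. To prove Theorem~\ref{thm:main}, it remains to go in the opposite direction.

\begin{lemma}\label{lem:lift}
Every HDS $F$ of $G[U]$ with $|F|\le k$ contains an HDS of $G$.
\end{lemma}
\begin{proof}
If a big bag $K$ intersects $S$, then $K\cap U\supseteq R(K)$ is a clique of $G[U]$ with at least $k+4$ vertices. Since $F\subseteq E(U)$, Lemma~\ref{lem:common}\ref{it:clique} applied to $G[U]$ shows that
\begin{equation}\label{eq:big}
F\cap E(K)=\emptyset\quad\text{for every big bag $K$ that intersects $S$.}
\end{equation}

\begin{claim}\label{cl:twins}
Every vertex $s\in S$ is good in $G-F$.
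\end{claim}
\begin{proof}
Let $J$ be the neighborhood graph of $s$ in $G-F$, and let $J'$ be its neighborhood graph in $G[U]-F$. Then $J'$ is an induced subgraph of $J$, and it is a disjoint union of at most two cliques.

Take $v\in V(J)\setminus V(J')$. Then $v\notin U$, so $v$ is good and the edge $sv$ lies in a bag $K$. This bag intersects $S$ and $v\notin R(K)$, so $K$ is big. Pick $v'\in R(K)\setminus\{s\}$. By~\eqref{eq:bag} we have $N[s]\cap N[v]=K=N[s]\cap N[v']$, and by~\eqref{eq:big} no edge of $K$ is deleted. Hence $v'\in V(J')$, and $v$ and $v'$ are twins in $J$. Thus $J$ is obtained from $J'$ by adding twins, which only enlarges the cliques of $J'$.
\cqed
\end{proof}

By Claim~\ref{cl:twins}, we may choose an inclusion-wise minimal set $F'\subseteq F$ such that all vertices of $S$ are good in $G-F'$. We show that $F'$ is an HDS of $G$.

\begin{claim}\label{cl:restore}
For every unattached bag $K$, the set $Q$ of non-isolated vertices of $G[K]-F'$ is a clique in $G-F'$.
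\end{claim}
\begin{proof}
All vertices of $K$ are good, so by~\eqref{eq:bag} no vertex outside $K$ has two neighbors in $K$. Restore to $G-F'$ all deleted edges of $E(Q)$. A vertex outside $Q$ has at most one neighbor in $Q$ in $G-F'$, so its neighborhood graph does not change. In the neighborhood graph of a vertex $u\in Q$, the part inside $K$ is nonempty and has no edges to the rest. The restoration replaces this part by the single clique $Q\setminus\{u\}$ and leaves the rest as it was. So every vertex that was good in $G-F'$ stays good. By the minimality of $F'$, no edge was restored.
\cqed
\end{proof}

Finally, let $v\notin S$. Since $v$ is good in $G$, its neighbors are covered by at most two bags, with no edges between them apart from those at $v$. It thus suffices to check, for each bag $K\ni v$, that the neighbors of $v$ in $G[K]-F'$ are pairwise adjacent in $G-F'$. If $K$ is unattached, this follows from Claim~\ref{cl:restore}. If $K$ is attached, then $v\notin R(K)$ because $R(K)\subseteq S$; so $K$ is big, and~\eqref{eq:big} applies. Hence every vertex is good in $G-F'$.
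\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For the bound on the number of edges, we discard the edges of $G[U]$ that the argument did not use.

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
For a bag $K$ intersecting $S$, let $K^\circ=(K\cap S)\cup R(K)$. Let $G'$ be the graph on $U$ whose edge set is the union of $E(S)$ and all the sets $E(K^\circ)$. We have
\[
\sum_K|K^\circ|\le 9k|X|+2|S|+9k(k+4)(k+5)=\Oh(k^3),
\]
and therefore $|E(G')|\le|S|^2+(k+4)\sum_K|K^\circ|=\Oh(k^4)$.

An edge with an endpoint outside $S$ lies in a unique bag $K$, and it belongs to $G'$ exactly when $K$ intersects $S$ and both its ends are in $K^\circ$. Every triangle of $G$ lies in $S$ or in a bag. It follows that if $G'$ contains two edges of a triangle of $G$, then it contains the third. So for any edge set $F$, each neighborhood graph in $G'-F$ is an induced subgraph of the corresponding one in $G-F$. In particular, an HDS of $G$ restricts to an HDS of $G'$.

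Conversely, let $F$ be an HDS of $G'$ with $|F|\le k$. Then~\eqref{eq:big} holds, by Lemma~\ref{lem:common}\ref{it:clique} applied to the clique $K^\circ$ of $G'$. Claim~\ref{cl:twins} holds with $J'$ taken in $G'-F$: a vertex $v\in V(J)\setminus V(J')$ satisfies $sv\notin E(G')$, so again $v$ is good and is not in $R(K)$ for the bag $K$ of $sv$, and the same twin $v'$ works. The rest of the proof of Lemma~\ref{lem:lift} uses only these two facts about $F$.
\end{proof}

\section{Conclusions}

We have shown that a cubic-vertex kernel for \prob is obtained by marking twice, starting from the vertices whose neighborhoods violate the target property. Our aim was a short argument, and we do not claim that the exponent is the best possible.

It is natural to ask how much of this survives for \textsc{Claw-free Edge Deletion}. The starting point does: every center of an induced claw must be incident to a deleted edge, so a yes-instance has at most $2k$ such centers. However, about the neighborhood of any other vertex we then know only that it has no three independent vertices. Such a neighborhood need not split into cliques, so we lose~\eqref{eq:bag}, on which both claims in the proof of Lemma~\ref{lem:lift} depend. Finding a substitute for it seems to be the main difficulty in extending the method.

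\end{document}
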